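\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\osc}{\operatorname{osc}}

\title{Quasi-optimal space-time finite element methods\\
on unstructured meshes for parabolic equations\\
and optimal control problems with energy regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the heat equation in $n$ space dimensions, and the related tracking problem with controls in $L^2(0,T;H^{-1}(\Omega))$, on fully unstructured and arbitrarily graded shape regular space-time meshes. On such meshes the Galerkin method is stable only in a mesh dependent norm. We construct a consistent symmetric term which makes it elliptic, and hence quasi-optimal, in the natural norm of $L^2(0,T;H^1_0(\Omega))\cap H^1(0,T;H^{-1}(\Omega))$. For a mesh with $N$ elements, this gives an explicit, uniformly inf-sup stable test space of dimension $O(N)$, without time slabs and without any assumption on the data. The new term can be applied in $O(N|\log h_{\min}|)$ operations. For $n\ge2$ it involves only $o(N)$ additional test functions. On quasi-uniform meshes $O(h^{-1-n/2})$ of them suffice, and we prove that this order is optimal among all enrichments of the test space. For the optimal control problem we obtain quasi-optimal error estimates for state, adjoint and control, as well as two-sided a posteriori estimates. All constants are independent of the mesh and of the regularization parameter.
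\end{abstract}

\noindent\textbf{Keywords:} Space-time finite element methods, unstructured meshes, inf-sup stability, quasi-optimality, parabolic optimal control, a posteriori error estimates.

\medskip
\noindent\textbf{MSC:} 65M60, 65M12, 65M15, 49J20, 35K20

\section{Introduction}\label{sec:intro}

Let $\Omega\subset\R^n$, $n\ge1$, be a bounded Lipschitz polytope, and let $Q=\Omega\times(0,T)$. For a target $\overline u\in L^2(Q)$ and a parameter $\varrho>0$, the tracking problem with energy regularization asks for the state $u_\varrho$ and the control $z_\varrho$ which minimize
\begin{equation}\label{eq:cost}
 \cJ(u,z)=\frac12\,\|u-\overline u\|_{L^2(Q)}^2+\frac\varrho2\,\|z\|^2_{L^2(0,T;H^{-1}(\Omega))}
\end{equation}
under the constraint
\begin{equation}\label{eq:heat}
 Bu:=\partial_tu-\Delta_xu=z\ \text{ in }Q,\qquad
 u=0\ \text{ on }\Sigma:=\partial\Omega\times(0,T),\qquad u(\cdot,0)=0 .
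\end{equation}
With $Y=L^2(0,T;H^1_0(\Omega))$ and $X=\{u\in Y:\partial_tu\in Y^*,\ u(\cdot,0)=0\}$, the operator $B:X\to Y^*$ is an isomorphism; see, e.g., \cite{SS09}. The norm of $X$ is thus the natural one for the state equation. It is also the norm in which the state has to be accurate if the control $z=Bu$ that produces it is to be accurate.

A main attraction of space-time methods is that $Q$ can be meshed and refined like any other domain in $\R^{n+1}$. Steinbach \cite{St15} introduced a Galerkin method on such unstructured simplicial meshes and proved its stability in a mesh dependent norm. Langer, Steinbach, Tr\"oltzsch and Yang \cite{LSTY} extended this analysis to \eqref{eq:cost}--\eqref{eq:heat}. Langer, Steinbach and Yang \cite{LSY}, whose work is our starting point, then estimated the distance between the computed state and the target on quasi-uniform meshes for $\varrho=h^2$; see \cite{LLSY} for later developments. These results do not give quasi-optimality in $X$, that is, an estimate
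\begin{equation}\label{eq:qo}
 \|u-u_h\|_X\le c\inf_{v_h\in X_h}\|u-v_h\|_X
\end{equation}
for the finite element space $X_h$, with $c$ independent of the mesh and of $u$. In fact, Stevenson and Westerdiep \cite{SW} showed that \eqref{eq:qo} fails for the Galerkin method even on uniform tensor product meshes.

To obtain \eqref{eq:qo} one needs a test space $Y_h\subset Y$ with
\begin{equation}\label{eq:infsup}
 \gamma\,\|v_h\|_X\le\sup_{0\ne w\in Y_h}\frac{\langle Bv_h,w\rangle}{\|w\|_Y}
 \qquad\forall\,v_h\in X_h
\end{equation}
and $\gamma>0$ independent of the mesh. To be of use, $Y_h$ has to be explicit and not much larger than $X_h$. Such spaces are known for full and sparse tensor products \cite{An}, for prismatic meshes that decompose into time slabs \cite{SW}, and for wavelets in time \cite{SVW}. Other approaches change the norm. First order least squares methods \cite{FK} work on all meshes, but in a stronger norm which includes the flux. Formulations with half a time derivative are used in \cite{SZ,LR} and, with local refinement of parabolically scaled prismatic meshes, in \cite{DSS}.

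For the norm of $X$ and meshes without time slabs the problem has, to our knowledge, remained open. Gantner, Smeets and Stevenson \cite{GSS} recently showed that \eqref{eq:infsup} cannot be expected for pairs of finite element spaces on such meshes. They therefore enlarge the test space adaptively until an a posteriori condition certifies quasi-optimality for the data at hand. Checking this condition requires an auxiliary mesh whose size is not proportional to that of the given one. Adaptive least squares methods on simplicial meshes are also considered in \cite{KLS}.

In this paper, we solve the problem for all shape regular meshes, however they are graded. From a mesh $\cT$ with $N$ elements $K$ of size $h_K$ we construct functions $\psi_1,\dots,\psi_M$ such that \eqref{eq:infsup} holds for $Y_h=X_h+\operatorname{span}\{\psi_j\}$. Their number satisfies
\[
 M\le c\,N\quad(n=1),\qquad
 M\le c\sum_{K\in\cT}h_K\log^2(2+h_K^{-1})\quad(n=2),\qquad
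 M\le c\sum_{K\in\cT}h_K^{n/2}\quad(n\ge3).
\]
So the enrichment is always $O(N)$, and for $n\ge2$ it is $o(N)$ as the mesh size tends to zero. Each $\psi_j$ is the product of a spatial hat function and a piecewise polynomial in time. It is in general not a finite element function on $\cT$ or on a bounded refinement of $\cT$, which is how the obstruction of \cite{GSS} is avoided. No additional unknowns are needed: we prove that the solution $u_h\in X_h$ of
\begin{equation}\label{eq:method}
 \langle Bu_h-z,v_h\rangle+\sum_{j=1}^M\langle Bu_h-z,\psi_j\rangle\langle Bv_h,\psi_j\rangle=0
 \qquad\forall\,v_h\in X_h
\end{equation}
satisfies \eqref{eq:qo} for every $z\in Y^*$. A corresponding term makes the optimal control scheme of \cite{LSY} quasi-optimal in the natural norms, uniformly in $\varrho>0$. The construction also covers hanging nodes and arbitrary ratios between the temporal and the spatial element sizes, the latter at the price of a logarithmic factor in $M$ when $n\le2$.

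Stabilization by computable negative norms is a known device \cite{BLP,BCT}, and we measure the spatial $H^{-1}$ norm by the classical multilevel frame \cite{BPX,Os,HSS}. What is new is the treatment of time. Each frame coefficient of $\partial_tv_h$ is a piecewise polynomial in $t$, whose breakpoints come from all elements in a space-time tube. A small element has little influence on a coarse coefficient, so most breakpoints can be ignored. We select the remaining ones by a weighted counting rule, and absorb the error by the half time derivative that functions in $X$ possess.

Section~\ref{sec:abstract} derives the error estimates from two abstract conditions on the functions $\psi_j$. Section~\ref{sec:parabolic} contains their construction and the main results, Theorems~\ref{thm:main} and \ref{thm:qo}. Two-sided a posteriori estimates follow in Section~\ref{sec:apost}. In Section~\ref{sec:sharp} we determine how many additional test functions are needed on quasi-uniform meshes. Section~\ref{sec:concl} lists what remains open.

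\section{Abstract optimal control problems}\label{sec:abstract}

Let $X\subset Y\subset H$ be real Hilbert spaces with continuous and dense embeddings, and with $\|v\|_Y\le\|v\|_X$. Let $A:Y\to Y^*$ be the Riesz map, and let $B:X\to Y^*$ be an isomorphism with
\begin{equation}\label{eq:Bpos}
 \langle Bv,v\rangle\ge\|v\|_Y^2\qquad\forall\,v\in X.
\end{equation}
Given $\psi_1,\dots,\psi_M\in Y$, we write
\[
 s_h(f,g):=\sum_{j=1}^M\langle f,\psi_j\rangle\langle g,\psi_j\rangle,\qquad
 |g|_h:=s_h(g,g)^{1/2}\qquad\text{for }f,g\in Y^*.
\]
Let $X_h\subset X$ be finite dimensional. We assume that
\begin{align}
 |g|_h&\le c_1\,\|g\|_{Y^*}&&\forall\,g\in Y^*,\label{eq:S1}\\
 \|v_h\|_X^2&\le c_2\,\big(\|v_h\|_Y^2+|Bv_h|_h^2\big)&&\forall\,v_h\in X_h.\label{eq:S2}
\end{align}
We write $a\lesssim b$ for $a\le cb$, and $a\simeq b$ for $a\lesssim b\lesssim a$. In this section, constants depend only on $c_1$, $c_2$ and the norms of $B$ and $B^{-1}$.

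\begin{lemma}\label{lem:state}
The inf-sup condition \eqref{eq:infsup} holds for $Y_h=X_h+\operatorname{span}\{\psi_j\}$ with $\gamma\gtrsim1$. For every $z\in Y^*$, problem \eqref{eq:method} has a unique solution, and \eqref{eq:qo} holds with $u=B^{-1}z$.
\end{lemma}

\begin{proof}
For $v_h\in X_h$ put $\Theta v_h=v_h+\sum_j\langle Bv_h,\psi_j\rangle\psi_j\in Y_h$. By \eqref{eq:S1},
\[
 \langle g,\Theta v_h\rangle=\langle g,v_h\rangle+s_h(g,Bv_h)\lesssim\|g\|_{Y^*}\|v_h\|_X\qquad\forall\,g\in Y^*,
\]
so $\|\Theta v_h\|_Y\lesssim\|v_h\|_X$. By \eqref{eq:Bpos} and \eqref{eq:S2}, $\langle Bv_h,\Theta v_h\rangle\ge c_2^{-1}\|v_h\|_X^2$. This proves \eqref{eq:infsup}. It also proves unique solvability, since \eqref{eq:method} reads $\langle Bu_h-z,\Theta v_h\rangle=0$. Finally, for $v_h\in X_h$ and $e_h=u_h-v_h$,
\[
 \|e_h\|_X^2\lesssim\langle Be_h,\Theta e_h\rangle=\langle B(u-v_h),\Theta e_h\rangle\lesssim\|u-v_h\|_X\|e_h\|_X ,
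\]
and the triangle inequality gives \eqref{eq:qo}.
\end{proof}

Next we minimize $\cJ(u,z)=\frac12\|u-\overline u\|_H^2+\frac\varrho2\|z\|_{Y^*}^2$ subject to $Bu=z$. In terms of the scaled adjoint state $q_\varrho=A^{-1}z_\varrho$, the minimizer is characterized by
\begin{equation}\label{eq:os}
 Bu_\varrho=Aq_\varrho\quad\text{in }Y^*,\qquad u_\varrho+\varrho\,B^*q_\varrho=\overline u\quad\text{in }X^*.
\end{equation}
On $X\times Y$ we introduce the norm
\[
 \|(u,q)\|_\varrho^2:=\|u\|_H^2+\varrho\,\|u\|_X^2+\varrho\,\|q\|_Y^2
\]
and the bilinear form
\[
 a_\varrho(u,q;v,w):=(u,v)_H+\varrho\,\Big[\langle Bv,q\rangle+\langle Bu-Aq,v-w\rangle+s_h(Bu-Aq,Bv-Aw)\Big].
\]
Let $W_h\subset Y$ be any finite dimensional space. The discrete problem is to find $(u_{\varrho h},q_{\varrho h})\in X_h\times W_h$ with
\begin{equation}\label{eq:ocph}
 a_\varrho(u_{\varrho h},q_{\varrho h};v_h,w_h)=(\overline u,v_h)_H\qquad\forall\,(v_h,w_h)\in X_h\times W_h .
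\end{equation}
If $X_h\subset W_h$ and $s_h$ is omitted, this is equivalent to the Galerkin discretization of \eqref{eq:os} used in \cite{LSY}.

\begin{lemma}\label{lem:ocp}
For all $\varrho>0$ and $\overline u\in H$, problem \eqref{eq:ocph} has a unique solution, and
\begin{equation}\label{eq:ocpqo}
 \|(u_\varrho-u_{\varrho h},q_\varrho-q_{\varrho h})\|_\varrho\lesssim
 E_{\varrho h}:=\inf_{(v_h,w_h)\in X_h\times W_h}\|(u_\varrho-v_h,q_\varrho-w_h)\|_\varrho .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:S1}, $a_\varrho$ is bounded with respect to $\|\cdot\|_\varrho$, uniformly in $\varrho$. For $(v,w)\in X_h\times W_h$ we have
\begin{align*}
 a_\varrho(v,w;v,w)&=\|v\|_H^2+\varrho\,\Big[\langle Bv,v\rangle-\langle Aw,v\rangle+\|w\|_Y^2+|Bv-Aw|_h^2\Big]\\
 &\ge\|v\|_H^2+\varrho\,\Big[\tfrac12\|v\|_Y^2+\tfrac12\|w\|_Y^2+|Bv-Aw|_h^2\Big].
\end{align*}
Since $|Bv|_h\le|Bv-Aw|_h+c_1\|w\|_Y$, condition \eqref{eq:S2} gives $a_\varrho(v,w;v,w)\gtrsim\|(v,w)\|_\varrho^2$. By \eqref{eq:os}, $(u_\varrho,q_\varrho)$ satisfies the equations \eqref{eq:ocph}. The assertion follows as in Lemma~\ref{lem:state}.
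\end{proof}

The control $z_{\varrho h}:=Bu_{\varrho h}$ steers the continuous system exactly to $u_{\varrho h}$. We can therefore estimate its true cost.

\begin{cor}\label{cor:control}
For all $\varrho>0$,
\begin{gather}
 \cJ(u_{\varrho h},z_{\varrho h})-\cJ(u_\varrho,z_\varrho)
 =\frac12\|u_\varrho-u_{\varrho h}\|_H^2+\frac\varrho2\|z_\varrho-z_{\varrho h}\|_{Y^*}^2\lesssim E_{\varrho h}^2,\label{eq:gap}\\
 \|u_{\varrho h}-\overline u\|_H^2+\varrho\,\|z_{\varrho h}\|_{Y^*}^2
 \lesssim\inf_{v_h\in X_h}\Big[\|\overline u-v_h\|_H^2+\varrho\,\|v_h\|_X^2\Big].\label{eq:track}
\end{gather}
\end{cor}

\begin{proof}
Expanding the quadratic functional $v\mapsto\cJ(v,Bv)$ about its minimizer gives the identity in \eqref{eq:gap}, and \eqref{eq:ocpqo} gives the bound. For $v_h\in X_h$, let $D$ be the bracket in \eqref{eq:track}. Then $\cJ(u_\varrho,z_\varrho)\le\cJ(v_h,Bv_h)\lesssim D$. As $\|u_\varrho\|_X\lesssim\|z_\varrho\|_{Y^*}=\|q_\varrho\|_Y$, it follows that $E_{\varrho h}^2\le\|(u_\varrho-v_h,q_\varrho)\|_\varrho^2\lesssim D$. Now \eqref{eq:gap} implies \eqref{eq:track}.
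\end{proof}

\section{Parabolic distributed optimal control problem}\label{sec:parabolic}

We return to the spaces and the operator $B$ of the introduction, with $H=L^2(Q)$, $A=-\Delta_x$, and
\[
 \|v\|_Y=\|\nabla_xv\|_{L^2(Q)},\qquad \|v\|_X^2=\|v\|_Y^2+\|\partial_tv\|_{Y^*}^2 .
\]
We use the latter norm on all of $W(0,T)=\{v\in Y:\partial_tv\in Y^*\}$. Condition \eqref{eq:Bpos} holds since $\langle\partial_tv,v\rangle=\frac12\|v(T)\|^2_{L^2(\Omega)}$ for $v\in X$. We abbreviate $\|\cdot\|_G=\|\cdot\|_{L^2(G)}$, and write $G(t)=\{x:(x,t)\in G\}$ for $G\subset\R^{n+1}$.

A \emph{mesh} $\cT$ is a family of $N$ disjoint open convex polytopes $K\subset Q$, each with at most $m_0$ facets, whose closures cover $\overline Q$. Let $h_K$ be the diameter of the projection of $K$ onto $\R^n$, let $I_K$ be its projection onto the time axis, and put
\[
 \tau_K=|I_K|,\qquad L_K=\log(2+h_K^{-1}).
\]
Our only assumption is that, for some fixed $\sigma>0$, each $K$ contains a cylinder $C_K=D_K\times I_K'$, where $D_K$ is a ball of radius $\sigma h_K$ and $I_K'$ is an interval of length $\sigma\tau_K$. We call $\cT$ \emph{isotropic} if $\tau_K\simeq h_K$ for all $K$. Shape regular simplicial meshes are isotropic. Prisms with a shape regular base are admitted for any ratio $\tau_K/h_K$. Neighboring elements need not match or have comparable sizes.

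Let $\PP_p(\cT)$ be the space of piecewise polynomials of total degree at most $p$. We put
\[
 V_h=\{v\in\PP_p(\cT)\cap C(\overline Q):v=0\text{ on }\Sigma\},
\]
and let $X_h$ be $V_h\cap X$ or any subspace of it. From now on, constants may depend on $\Omega$, $T$, $p$, $\sigma$, $m_0$, on the fixed triangulations $\mathcal S_\ell$ below, and on the constants in relations such as $\tau_K\simeq h_K$ where these are assumed. They do not depend on $\cT$ in any other way, nor on $\varrho$. Scaling $x$ by $h_K$ and $t$ by $\tau_K$ shows that
\begin{equation}\label{eq:poly}
 \|f\|_K^2\simeq\|f\|_{C_K}^2\simeq h_K^n\,\tau_K\,\|f\|^2_{L^\infty(K)}\qquad\forall\,f\in\PP_p(\cT).
\end{equation}

\begin{lemma}\label{lem:inverse}
For all $v\in V_h$,
\[
 \sum_{K\in\cT}\tau_K\|\partial_tv\|_K^2\lesssim\|v\|_Y\|v\|_X,\qquad
 \sum_{K\in\cT}h_K^2\|\partial_tv\|_K^2\lesssim\|\partial_tv\|_{Y^*}^2 .
\]
\end{lemma}

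\begin{proof}
We have
\[
 \tau_K\|\partial_tv\|^2_{C_K}\lesssim\int_{D_K}\int_{I_K'}\int_{I_K'}\frac{|v(x,t)-v(x,s)|^2}{|t-s|^2}\,ds\,dt\,dx ,
\]
because both sides scale in the same way and, as quadratic forms on polynomials, vanish exactly for those independent of $t$. The sets $D_K\times I_K'\times I_K'$ are disjoint. Let $v_i(t)$ be the coefficients of $v(\cdot,t)$ in an $L^2(\Omega)$ orthonormal basis of Dirichlet eigenfunctions of $-\Delta_x$. Then \eqref{eq:poly}, the interpolation inequality for $H^{1/2}(0,T)$, and the Cauchy--Schwarz inequality weighted by the eigenvalues give
\begin{align*}
 \sum_K\tau_K\|\partial_tv\|_K^2\lesssim\sum_i|v_i|^2_{H^{1/2}(0,T)}
 &\lesssim\sum_i\|v_i\|_{(0,T)}\big(\|v_i\|_{(0,T)}+\|v_i'\|_{(0,T)}\big)\\
 &\le\|v\|_Y\big(\|v\|_{Y^*}+\|\partial_tv\|_{Y^*}\big)\lesssim\|v\|_Y\|v\|_X .
\end{align*}
For the second estimate, let $x_K$ be the center of $D_K$. Define $w=h_K^2\,\big(1-|x-x_K|/(\sigma h_K)\big)\,\partial_tv$ on each $C_K$, and $w=0$ elsewhere. Then $w\in Y$, and by scaling
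\[
 \|w\|_Y^2\lesssim\sum_Kh_K^2\|\partial_tv\|_K^2\lesssim\langle\partial_tv,w\rangle\le\|\partial_tv\|_{Y^*}\|w\|_Y .\qedhere
\]
\end{proof}

We fix, independently of $\cT$, a conforming triangulation $\mathcal S_0$ of $\Omega$ and its nested, shape regular uniform refinements $\mathcal S_\ell$, with mesh sizes proportional to $H_\ell:=2^{-\ell}$. Let $\Lambda_\ell$ index the interior vertices of $\mathcal S_\ell$, and let $\Lambda$ be the disjoint union of the $\Lambda_\ell$, $\ell\ge0$. For $\lambda\in\Lambda_\ell$, let $\phi_\lambda$ be the piecewise linear hat function of height $H_\ell^{1-n/2}$, and put $\omega_\lambda=\{\phi_\lambda>0\}$. We call $\omega_\lambda\times(0,T)$ the \emph{tube} of $\lambda$. On each level the $\omega_\lambda$ have bounded overlap, and $\|\phi_\lambda\|_\Omega\simeq H_\ell$.

We use the following classical result \cite{Os,HSS}: \emph{the map $(c_\lambda)\mapsto\sum_\lambda c_\lambda\phi_\lambda$ is bounded from $\ell^2(\Lambda)$ onto $H^1_0(\Omega)$.} By duality and integration in time, it gives
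\begin{equation}\label{eq:frame}
 \|g\|_{Y^*}^2\simeq\sum_{\lambda\in\Lambda}\|g_\lambda\|^2_{(0,T)},\qquad
 g_\lambda(t):=\langle g(t),\phi_\lambda\rangle,\qquad\forall\,g\in Y^* .
\end{equation}
For $f\in\PP_p(\cT)$ we have $f_\lambda=\sum_Kf_{\lambda,K}$, where
\[
 f_{\lambda,K}(t):=\int_{K(t)}f(x,t)\,\phi_\lambda(x)\,dx .
\]
Let $\cB_{\lambda,K}$ be the set of time coordinates of the vertices of the polytopes $K\cap(S\times\R)$, where $S$ runs through the open simplices of $\mathcal S_\ell$ in $\omega_\lambda$. We call its members \emph{breakpoints}. Their number is bounded by a constant $m$, since there are boundedly many polytopes, each with at most $m_0+n+1$ facets.

\begin{lemma}\label{lem:break}
On each component of $(0,T)\setminus\cB_{\lambda,K}$, the function $f_{\lambda,K}$ is a polynomial of degree at most $k:=p+n+1$. The same holds if $\phi_\lambda$ is replaced by one of its first derivatives.
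\end{lemma}

\begin{proof}
Let $P=K\cap(S\times\R)$, and let $J$ be an open interval which contains no time coordinate of a vertex of $P$. Either $P(t)$ is empty for all $t\in J$, or its vertices lie on a fixed set of edges of $P$ and its face lattice does not depend on $t\in J$. In the second case, barycentric subdivision splits $P(t)$ into nondegenerate simplices whose vertices are affine in $t$. Map these to the reference simplex. The integrand becomes a polynomial of degree at most $p+1$ in $t$. The Jacobian is a polynomial of degree at most $n$ in $t$, of constant sign on $J$.
\end{proof}

Resolving all breakpoints would require $O(N)$ test functions on every level. The next lemma quantifies what is lost by keeping only a few of them.

\begin{lemma}\label{lem:thin}
For $i$ in a finite index set, let $I_i\subset(0,T)$ be an open interval, $\cB_i\subset[0,T]$ a set of at most $m$ points, and $a_i>0$. There is an orthogonal projection $\Pi$ in $L^2(0,T)$ such that
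\[
 \operatorname{rank}\Pi\le(k+1)(m+1)\sum_i\min\{a_i,1\},\qquad
 \Big\|(I-\Pi)\sum_ig_i\Big\|^2_{(0,T)}\le\sum_i\frac{\|g_i\|^2_{(0,T)}}{a_i},
\]
whenever each $g_i$ vanishes outside $I_i$ and is a polynomial of degree at most $k$ on each component of $(0,T)\setminus\cB_i$.
\end{lemma}

\begin{proof}
Put $a=\sum_i\min\{a_i,1\}$. If $a<1$, then $\sum_ia_i<1$, and $\Pi=0$ has the required property by the Cauchy--Schwarz inequality.

Let $a\ge1$. For each $i$, place the mass $\min\{a_i,1\}$ at every point of $\cB_i$. Traverse $[0,T]$ from left to right. Make a cut at a point as soon as the mass collected since the last cut, including the mass at this point, is at least one. There are at most $ma$ cuts. They leave at most $(m+1)a$ open intervals $J$, each of mass less than one. With $U=\bigcup_iI_i$, let $\Pi$ be the orthogonal projection onto the functions which vanish outside $U$ and coincide with a polynomial of degree at most $k$ on each set $J\cap U$. The bound for the rank follows.

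Write $i\sim J$ if $\cB_i\cap J\ne\emptyset$. Since $J$ has mass less than one, $\sum_{i\sim J}a_i<1$. All other $g_i$ are polynomials on $J$ and vanish outside $U$, so $\Pi$ reproduces them on $J$. Hence
\[
 \Big\|(I-\Pi)\sum_ig_i\Big\|_J^2\le\Big\|\sum_{i\sim J}g_i\Big\|_J^2
 \le\Big(\sum_{i\sim J}a_i\Big)\sum_{i\sim J}\frac{\|g_i\|_J^2}{a_i}\le\sum_i\frac{\|g_i\|_J^2}{a_i}.
\]
It remains to sum over $J$.
\end{proof}

We can now define the test functions. Fix $\varepsilon\in(0,1]$; for isotropic meshes $\varepsilon=1$ will do. For $K\in\cT$ put $r_K=\max\{\sqrt{\tau_K},\varepsilon h_K\}$, and for the levels with $H_\ell\ge r_K$ put
\begin{equation}\label{eq:weights}
 b_{K,\ell}=\frac{H_\ell^{1-n/2}\,h_K^{n/2}}{r_K},\qquad
 \beta_K=\sum_{\ell:\,H_\ell\ge r_K}b_{K,\ell},\qquad
 a_{K,\ell}=\beta_K\,b_{K,\ell}.
\end{equation}
For $\lambda\in\Lambda_\ell$, let $\cT_\lambda$ be the set of elements $K$ with $r_K\le H_\ell$ which meet the tube of $\lambda$. Let $\Pi_\lambda$ be the projection constructed in Lemma~\ref{lem:thin} from the data $(I_K,\cB_{\lambda,K},a_{K,\ell})$, $K\in\cT_\lambda$, and let $U_\lambda$ be the associated set $U$. The functions $\psi_1,\dots,\psi_M$ are the products
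\begin{equation}\label{eq:psi}
 \phi_\lambda(x)\,\chi(t),\qquad\lambda\in\Lambda,\quad\Pi_\lambda\ne0,
\end{equation}
where $\chi$ runs through the orthonormal polynomials of degree at most $k$ on the nonempty sets $J\cap U_\lambda$, extended by zero. Thus
\begin{equation}\label{eq:seminorm}
 |g|_h^2=\sum_{\lambda\in\Lambda}\|\Pi_\lambda g_\lambda\|^2_{(0,T)},
\end{equation}
and \eqref{eq:S1} follows from \eqref{eq:frame}.

\begin{lemma}\label{lem:key}
With a constant independent of $\varepsilon$,
\begin{equation}\label{eq:key}
 \|f\|_{Y^*}^2\lesssim|f|_h^2+\sum_{K\in\cT}r_K^2\,\|f\|_K^2\qquad\forall\,f\in\PP_p(\cT).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:frame} and \eqref{eq:seminorm}, we have to bound $\sum_\lambda\|(I-\Pi_\lambda)f_\lambda\|_{(0,T)}^2$. Split $f_\lambda=f_\lambda^{(1)}+f_\lambda^{(2)}$ with $f_\lambda^{(1)}=\sum_{K\in\cT_\lambda}f_{\lambda,K}$. For $\lambda\in\Lambda_\ell$, only elements with $r_K>H_\ell$ contribute to $f_\lambda^{(2)}$. Using $\|\phi_\lambda\|_\Omega\simeq H_\ell$ and the bounded overlap, we get
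\begin{equation}\label{eq:fine}
 \sum_\ell\sum_{\lambda\in\Lambda_\ell}\|f_\lambda^{(2)}\|^2_{(0,T)}
 \lesssim\sum_\ell H_\ell^2\sum_{K:\,r_K>H_\ell}\|f\|_K^2\le\frac43\sum_Kr_K^2\|f\|_K^2 .
\end{equation}
Since $\sum_{\lambda\in\Lambda_\ell}\phi_\lambda\le H_\ell^{1-n/2}$ and $|K(t)|\le h_K^n$, we have for $H_\ell\ge r_K$
\[
 \sum_{\lambda\in\Lambda_\ell}\|f_{\lambda,K}\|_{(0,T)}^2
 \le H_\ell^{2-n}\int_0^T\Big(\int_{K(t)}|f|\,dx\Big)^2dt
 \le H_\ell^{2-n}h_K^n\|f\|_K^2=b_{K,\ell}^2\,r_K^2\|f\|_K^2 .
\]
Lemma~\ref{lem:thin} and \eqref{eq:weights} therefore give
\[
 \sum_\ell\sum_{\lambda\in\Lambda_\ell}\|(I-\Pi_\lambda)f^{(1)}_\lambda\|^2_{(0,T)}
 \le\sum_Kr_K^2\|f\|_K^2\sum_{\ell:\,H_\ell\ge r_K}\frac{b_{K,\ell}}{\beta_K}
 \le\sum_Kr_K^2\|f\|_K^2 .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
There is $\varepsilon_0>0$, independent of the mesh, with the following property. Fix $\varepsilon\le\varepsilon_0$, or any $\varepsilon\in(0,1]$ if $\tau_K\gtrsim h_K^2$ for all $K$. Then the functions \eqref{eq:psi} satisfy
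\begin{equation}\label{eq:main}
 \|v\|_X^2\simeq\|\nabla_xv\|_Q^2+\sum_{j=1}^M\langle\partial_tv,\psi_j\rangle^2\qquad\forall\,v\in V_h .
\end{equation}
With a constant which also depends on $\varepsilon$, their number is bounded by
\begin{equation}\label{eq:count}
 M\lesssim\sum_{K\in\cT}\min\{L_K,\kappa_K\},\qquad
 \kappa_K=\begin{cases}h_K/r_K^2,&n=1,\\ L_K^2\,(h_K/r_K)^2,&n=2,\\ (h_K/r_K)^n,&n\ge3.\end{cases}
\end{equation}
In particular, $M\lesssim N$ on every mesh if $n\ge3$, and on every mesh with $\tau_K\gtrsim h_K$ if $n\le2$.
\end{theorem}

\begin{proof}
The right-hand side of \eqref{eq:main} is bounded by the left-hand side because of \eqref{eq:S1}. Conversely, Lemmas~\ref{lem:key} and \ref{lem:inverse} give
\[
 \|v\|_X^2\le c\,\Big(\|v\|_Y^2+|\partial_tv|_h^2+\|v\|_Y\|v\|_X+\varepsilon^2\|v\|_X^2\Big)
\]
with $c$ independent of $\varepsilon$. The last term is absorbed if $c\,\varepsilon^2\le1/2$. If $\tau_K\gtrsim h_K^2$, then $r_K^2\lesssim\tau_K$, and this term does not occur. Young's inequality now yields \eqref{eq:main}.

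If $H_\ell\ge r_K$, then $h_K\le H_\ell/\varepsilon$, so $K$ meets $O(\varepsilon^{-n})$ tubes of level $\ell$. There are $O(L_K)$ such levels. By Lemma~\ref{lem:thin},
\[
 M\lesssim\sum_K\ \sum_{\ell:\,H_\ell\ge r_K}\min\{a_{K,\ell},1\}\lesssim\sum_K\min\{\beta_K^2,L_K\}.
\]
The sum of $H_\ell^{1-n/2}$ over these levels is $O(1)$ for $n=1$, $O(L_K)$ for $n=2$, and $O(r_K^{1-n/2})$ for $n\ge3$. Hence $\beta_K^2\lesssim\kappa_K$, which proves \eqref{eq:count}. For $n\ge3$ we always have $\kappa_K\le\varepsilon^{-n}$. If $\tau_K\gtrsim h_K$, then $r_K^2\gtrsim h_K$, so that in the three cases $\kappa_K\lesssim1$, $\kappa_K\lesssim h_KL_K^2$ and $\kappa_K\lesssim h_K^{n/2}$. This gives $M\lesssim N$, and the bounds stated in the introduction.
\end{proof}

From now on $\varepsilon$ is fixed as in Theorem~\ref{thm:main}, and constants may depend on it.

\begin{theorem}\label{thm:qo}
On every mesh, the functions \eqref{eq:psi} have the following properties, with constants independent of the mesh, of the data and of $\varrho$.
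\begin{enumerate}
\item[(i)] The space $Y_h=X_h+\operatorname{span}\{\psi_j\}$ satisfies the inf-sup condition \eqref{eq:infsup}.
\item[(ii)] For every $z\in Y^*$, the method \eqref{eq:method} satisfies \eqref{eq:qo}.
\item[(iii)] For every $\overline u\in L^2(Q)$ and $\varrho>0$, the discretization \eqref{eq:ocph} of \eqref{eq:cost}--\eqref{eq:heat} satisfies \eqref{eq:ocpqo}, \eqref{eq:gap} and \eqref{eq:track}.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:S1}, $|\partial_tv|_h\le|Bv|_h+c_1\|v\|_Y$. Thus \eqref{eq:main} implies \eqref{eq:S2}, and the results of Section~\ref{sec:abstract} apply.
\end{proof}

The norm equivalence \eqref{eq:main} involves neither the spatial operator nor the initial condition. Hence (i) and (ii) hold, with the same $\psi_j$ and the same proof, if $-\Delta_x$ is replaced by any measurable family of uniformly bounded and uniformly elliptic operators $H^1_0(\Omega)\to H^{-1}(\Omega)$, symmetric or not. For an initial value $u_0\in L^2(\Omega)$, one poses \eqref{eq:method} in $V_h$ and adds the term $(u_h(0)-u_0,v_h(0))_{L^2(\Omega)}$. Since $\langle\partial_tv,v\rangle+\|v(0)\|_\Omega^2\ge0$ on $W(0,T)$, the proof of Lemma~\ref{lem:state} again gives quasi-optimality.

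The support of a function $\psi_j$ may meet many elements, so the matrix of $s_h$ should not be assembled. Its action is nevertheless cheap. The functionals $Bv_h$ and $Aw_h$, for $v_h,w_h\in V_h$, are of the form
\begin{equation}\label{eq:R}
 \langle R,v\rangle=\int_Q\big(g_0\,v-\mathbf g\cdot\nabla_xv\big)\,dx\,dt
\end{equation}
with $g_0\in\PP_p(\cT)$ and $\mathbf g\in\PP_p(\cT)^n$.

\begin{lemma}\label{lem:cost}
Let $\cT$ be isotropic. After a preprocessing step which depends only on the mesh, the linear map $(g_0,\mathbf g)\mapsto(\langle R,\psi_j\rangle)_{j=1}^M$ and its transpose can be applied in $O(\sum_KL_K)$ arithmetic operations.
\end{lemma}

\begin{proof}
We first note that
\begin{equation}\label{eq:few}
 \text{a set of diameter $O(H_\ell)$ meets the closures of $O(1)$ elements with $h_K\ge H_\ell$.}
\end{equation}
Indeed, shrinking such an element by the factor $H_\ell/h_K$ towards a point that its closure shares with the set produces a ball in $K$ of radius $\gtrsim H_\ell$ at distance $O(H_\ell)$ from the set. These balls are disjoint.

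Call $(\lambda,K)$, $\lambda\in\Lambda_\ell$, \emph{active} if $K$ meets $\omega_\lambda\times U_\lambda$. Each $K$ meets $O(1)$ tubes on each of the $O(L_K)$ levels with $H_\ell\ge\varepsilon h_K$. So there are $O(\sum_KL_K)$ active pairs with $H_\ell\ge\varepsilon h_K$, and they include all pairs with $K\in\cT_\lambda$. In any other active pair, $h_K>H_\ell$, and $K$ meets $\omega_\lambda\times I_{K'}$ for some $K'\in\cT_\lambda$. This set has diameter $O(H_\ell)$. By \eqref{eq:few}, each $(\lambda,K')$ accounts for $O(1)$ such pairs. Hence there are $O(\sum_KL_K)$ active pairs in total.

The preprocessing lists these pairs, sorts for each $\lambda$ their breakpoints together with the end points of the intervals $I_K$, and computes the polynomials $\chi$. On $U_\lambda$, the function $R_\lambda$ is the sum of the contributions of the active pairs. By Lemma~\ref{lem:break}, each contribution has $O(1)$ polynomial pieces, obtained in $O(1)$ operations. We pass through the sorted points, update the current polynomial at each of them, and integrate it over each subinterval of $U_\lambda$ against the at most $k+1$ functions $\chi$ that live there. This costs $O(1)$ per point. The transposed steps in reverse order apply the transpose.
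\end{proof}

\section{A posteriori error estimates}\label{sec:apost}

In this section $\cT$ is a conforming, shape regular simplicial mesh, again with arbitrary grading. Two-sided estimators for the norm of $X$ are well known for time stepping schemes; see \cite{ESV} and the references there. Without time slabs there is no Galerkin orthogonality at a fixed time. We replace it by multilevel terms, as Harbrecht and Schneider \cite{HS} did for elliptic problems. In addition, the jump terms have to be weighted by the inclination of the facets.

To include the adjoint equation, let $\delta\in(0,\infty]$, and let $Y_\delta$ be the space $Y$ with the norm $\|v\|_{Y_\delta}^2=\|v\|_Y^2+\delta^{-2}\|v\|_Q^2$. Uniformly in $\delta$,
\begin{equation}\label{eq:framedelta}
 \|g\|^2_{Y_\delta^*}\simeq\sum_{\ell:\,H_\ell\le\delta}\ \sum_{\lambda\in\Lambda_\ell}\|g_\lambda\|^2_{(0,T)} .
\end{equation}
For $\delta\ge1$ this is \eqref{eq:frame}. Otherwise, let $\ell_0$ be the first level with $H_{\ell_0}\le\delta$. A sum $v=\sum c_\lambda\phi_\lambda$ over levels $\ell\ge\ell_0$ satisfies $\|\nabla v\|_\Omega+\delta^{-1}\|v\|_\Omega\lesssim\|c\|_{\ell^2}$. Conversely, expand $v\in H_0^1(\Omega)$ over all levels with $\|c\|_{\ell^2}\lesssim\|\nabla v\|_\Omega$. The part with $\ell\le\ell_0$ has $L^2$ norm $\lesssim\|v\|_\Omega+\delta\|c\|_{\ell^2}$. Rewritten in the basis of level $\ell_0$, it has coefficients of norm $\lesssim\delta^{-1}\|v\|_\Omega+\|\nabla v\|_\Omega$. Duality gives \eqref{eq:framedelta}.

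Let $R$ be of the form \eqref{eq:R} with $g_0\in L^2(Q)$ and $\mathbf g\in\PP_p(\cT)^n$. For an interior facet $F$ between $K_-$ and $K_+$, let $\nu=(\nu_x,\nu_t)$ be the unit normal pointing into $K_+$, and put $\theta_F=|\nu_x|$ and $h_F=\min\{h_{K_-},h_{K_+}\}$. Sums over $F$ extend over the interior facets with $\theta_F>0$. With
\[
 R_K=(g_0+\operatorname{div}_x\mathbf g)|_K,\qquad R_F=(\mathbf g|_{K_+}-\mathbf g|_{K_-})\cdot\nu_x ,
\]
we have $\langle R,v\rangle=\sum_K\int_KR_Kv+\sum_F\int_FR_Fv$ for Lipschitz functions $v\in Y$. Put $d_K=\min\{h_K,\delta\}$ and $d_F=\min\{h_F,\delta\}$. For $\lambda\in\Lambda_\ell$, let $G_\lambda$ be the union of the intervals $I_K$ of the elements with $h_K\le H_\ell$ which meet the tube of $\lambda$. We define
\[
 \eta_\delta(R)^2=\sum_Kd_K^2\|R_K\|_K^2+\sum_F\frac{d_F}{\theta_F}\|R_F\|_F^2
 +\sum_{\ell:\,H_\ell\le\delta}\ \sum_{\lambda\in\Lambda_\ell}\|R_\lambda\|^2_{G_\lambda}
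\]
and $\osc_\delta(g_0)^2=\inf_{f\in\PP_p(\cT)}\sum_Kd_K^2\|g_0-f\|_K^2$. Only finitely many $G_\lambda$ are nonempty. For piecewise polynomial $g_0$, the procedure of Lemma~\ref{lem:cost}, with $G_\lambda$ in place of $U_\lambda$, evaluates $\eta_\delta(R)$ in $O(\sum_KL_K)$ operations.

\begin{lemma}\label{lem:eta}
Uniformly in $\delta$, we have $\|R\|_{Y_\delta^*}\lesssim\eta_\delta(R)\lesssim\|R\|_{Y_\delta^*}+\osc_\delta(g_0)$.
\end{lemma}

\begin{proof}
For almost every $t$, integration by parts in $x$ gives
\[
 R_\lambda(t)=\sum_K\int_{K(t)}R_K\,\phi_\lambda+\sum_F\frac1{\theta_F}\int_{F(t)}R_F\,\phi_\lambda .
\]
Let $\lambda\in\Lambda_\ell$ and $t\notin G_\lambda$. Then only elements and facets with $h_K,h_F>H_\ell$ contribute, and by \eqref{eq:few} there are $O(1)$ of them. We have $\|\phi_\lambda\|_\Omega^2\lesssim H_\ell^2$ and $\|\phi_\lambda\|_{F(t)}^2\lesssim H_\ell$. The coarea formula gives $\int_0^T\|R_F\|_{F(t)}^2\,dt=\theta_F\|R_F\|_F^2$. With the bounded overlap of the $\omega_\lambda$ we obtain
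\[
 \sum_{\lambda\in\Lambda_\ell}\|R_\lambda\|^2_{(0,T)\setminus G_\lambda}
 \lesssim H_\ell^2\sum_{K:\,h_K>H_\ell}\|R_K\|_K^2+H_\ell\sum_{F:\,h_F>H_\ell}\frac{\|R_F\|_F^2}{\theta_F}.
\]
Summing over $H_\ell\le\delta$ and using \eqref{eq:framedelta} proves the first inequality.

The last sum in $\eta_\delta(R)^2$ is bounded by \eqref{eq:framedelta}. For the first sum, let $\overline R_K$ be the $L^2(K)$ projection of $R_K$ onto polynomials of degree at most $p$, and let $\zeta_K$ be the product of the barycentric coordinates of $K$. Put $v=d_K^2\zeta_K\overline R_K$ on each $K$, and $E^2=\sum_Kd_K^2\|\overline R_K\|_K^2$. Then $\|v\|_{Y_\delta}\lesssim E$ and $E^2\lesssim|\langle R,v\rangle|+E\osc_\delta(g_0)$. This gives
\begin{equation}\label{eq:elem}
 \sum_Kd_K^2\|R_K\|_K^2\lesssim\|R\|_{Y_\delta^*}^2+\osc_\delta(g_0)^2 .
\end{equation}

For the facets we use squeezed bubble functions in the spirit of \cite{Ve}, of thickness $\theta_Fd_F$. Let $y_F$ be the barycenter of $F$. Choose $c_0>0$, depending only on the shape regularity, such that the ball of radius $2c_0h_F$ about $y_F$ lies in $\overline K_-\cup\overline K_+$. For $y\in F$ and $s\in\R$ put
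\[
 v_F(y+s\nu)=\frac{d_F}{\theta_F}\,R_F(y)\,\Big(1-\frac{|y-y_F|}{c_0h_F}\Big)_+\Big(1-\frac{|s|}{c_0\theta_Fd_F}\Big)_+ ,
\]
and extend $v_F$ by zero. With $\eta_F^2=d_F\theta_F^{-1}\|R_F\|_F^2$ we have $\int_FR_Fv_F\gtrsim\eta_F^2$, and $v_F$ vanishes on all other facets. Since $|\nabla_xs|=\theta_F$,
\[
 |\nabla_xv_F|+d_F^{-1}|v_F|\lesssim\theta_F^{-1}\|R_F\|_{L^\infty(F)}\lesssim\theta_F^{-1}h_F^{-n/2}\|R_F\|_F .
\]
The support of $v_F$ has measure $O(\theta_Fd_Fh_F^n)$. Hence $\|\nabla_xv_F\|_Q^2+d_F^{-2}\|v_F\|_Q^2\lesssim\eta_F^2$. The supports have bounded overlap, so $v=\sum_Fv_F$ satisfies
\[
 \sum_F\eta_F^2\lesssim\langle R,v\rangle-\sum_K\int_KR_Kv
 \lesssim\Big(\|R\|_{Y_\delta^*}^2+\sum_Kd_K^2\|R_K\|_K^2\Big)^{1/2}\Big(\sum_F\eta_F^2\Big)^{1/2}.
\]
Together with \eqref{eq:elem}, this completes the proof.
\end{proof}

The next result holds for arbitrary discrete functions. It therefore applies to inexact solutions, and part (i) also applies to the unmodified Galerkin method of \cite{St15}.

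\begin{theorem}\label{thm:apost}
(i) Let $z\in L^2(Q)$ and $u=B^{-1}z$. For every $u_h\in X_h$,
\[
 \|u-u_h\|_X\lesssim\eta_\infty(z-Bu_h)\lesssim\|u-u_h\|_X+\osc_\infty(z).
\]
(ii) Let $\delta=\sqrt\varrho$, $u_h\in X_h$, and $q_h\in V_h$ with $q_h(\cdot,T)=0$. Define the residuals
\[
 R^{(1)}=Aq_h-Bu_h,\qquad R^{(2)}=\varrho^{-1}(\overline u-u_h)+\partial_tq_h-Aq_h ,
\]
and the error $\mathcal E^2=\|(u_\varrho-u_h,q_\varrho-q_h)\|_\varrho^2+\varrho\,\|\partial_t(q_\varrho-q_h)\|^2_{Y_\delta^*}$. Uniformly in $\varrho>0$,
\[
 \mathcal E^2\lesssim\varrho\,\Big[\eta_\infty(R^{(1)})^2+\eta_\delta(R^{(2)})^2\Big]\lesssim\mathcal E^2+\varrho^{-1}\osc_\delta(\overline u)^2 .
\]
\end{theorem}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:eta}, as $B$ is an isomorphism. For (ii), note that by \eqref{eq:os} and the injectivity of $B^*$, the function $q_\varrho$ is the solution in $W(0,T)$ of $-\partial_tq+Aq=\varrho^{-1}(\overline u-u_\varrho)$ with $q(T)=0$. Thus $e=u_\varrho-u_h$ and $d=q_\varrho-q_h$ satisfy $e(0)=0$, $d(T)=0$, and
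\begin{equation}\label{eq:erreq}
 Be-Ad=R^{(1)},\qquad\delta^{-2}e-\partial_td+Ad=R^{(2)} .
\end{equation}
Testing with $e-d$ and $e$, respectively, and using $\langle-\partial_td+Ad,e\rangle=\langle Be,d\rangle$, we find
\[
 \langle R^{(1)},e-d\rangle+\langle R^{(2)},e\rangle
 =\delta^{-2}\|e\|_Q^2+\langle Be,e\rangle-\langle Ad,e\rangle+\|d\|_Y^2
 \ge\tfrac12\big(\|e\|_{Y_\delta}^2+\|d\|_Y^2\big).
\]
So $\|e\|_{Y_\delta}+\|d\|_Y\lesssim\|R^{(1)}\|_{Y^*}+\|R^{(2)}\|_{Y_\delta^*}$. Since $\|\delta^{-2}e\|_{Y_\delta^*}\le\|e\|_{Y_\delta}$, the equations \eqref{eq:erreq} give the same bound for $\|\partial_te\|_{Y^*}$ and $\|\partial_td\|_{Y_\delta^*}$. They also bound the residuals by these four quantities. Hence $\mathcal E^2\simeq\varrho\,\big(\|R^{(1)}\|_{Y^*}^2+\|R^{(2)}\|^2_{Y_\delta^*}\big)$, and Lemma~\ref{lem:eta} applies.
\end{proof}

The condition $q_h(\cdot,T)=0$ can be built into $W_h$, which is arbitrary in Lemma~\ref{lem:ocp}.

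\section{The optimal number of test functions}\label{sec:sharp}

We now consider quasi-uniform meshes, $h_K\simeq\tau_K\simeq h\le1/2$, for which $N\simeq h^{-n-1}$. We show that for $n\ge2$ the number of additional test functions needed in the worst case is of the exact order $h^{-1-n/2}$. This is $N^{2/3}$ in two and $N^{5/8}$ in three space dimensions.

\subsection{Upper bound}

For $n\ge3$, Theorem~\ref{thm:main} already gives this order. For $n\le2$ we can improve on it by using that the intervals $J$ may be much shorter than $h$.

\begin{theorem}\label{thm:upper}
On every quasi-uniform mesh there are functions $\psi_1,\dots,\psi_M$ for which \eqref{eq:S1}, \eqref{eq:main} and Theorem~\ref{thm:qo} hold, with
\[
 M\lesssim h^{-1-n/2}\quad(n\ge2),\qquad M\lesssim h^{-3/2}\,|\log h|^{3/2}\quad(n=1).
\]
\end{theorem}

\begin{proof}
Let $\ell_*$ be the last level with $H_\ell\ge\sqrt h$. For $\ell\le\ell_*$ put
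\[
 M_\ell=\big\lceil\xi_\ell\,H_\ell\,h^{-3/2}\big\rceil,\qquad
 \xi_\ell=\begin{cases}(\ell_*+1)^{1/2},&n=1,\\ 2^{(\ell_*-\ell)/2},&n\ge2,\end{cases}
\]
so that $\sum_{\ell\le\ell_*}\xi_\ell^{-2}\le2$. For $\lambda\in\Lambda_\ell$, list in increasing order, with repetitions, the points of $\cB_{\lambda,K}$ for all $K$ that meet the tube. The list has $P_\lambda\lesssim H_\ell^nh^{-n-1}$ entries. Cut $(0,T)$ at every $\lceil P_\lambda/M_\ell\rceil$-th entry and at the multiples of $T/M_\ell$. This leaves at most $2M_\ell$ open intervals. Each has length at most $T/M_\ell$ and contains at most $P_\lambda/M_\ell$ entries. Let $\Pi_\lambda$ be the orthogonal projection onto the piecewise polynomials of degree at most $k$ on this partition. On levels $\ell>\ell_*$ put $\Pi_\lambda=0$. Define the $\psi_j$ as in \eqref{eq:psi} with $U_\lambda=(0,T)$. Then \eqref{eq:seminorm} and \eqref{eq:S1} hold.

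Let $f\in\PP_p(\cT)$ and $\ell\le\ell_*$. By \eqref{eq:poly}, $\|f_{\lambda,K}\|^2_{L^\infty(0,T)}\lesssim H_\ell^{2-n}h^{n-1}\|f\|_K^2$. On each interval, only the at most $P_\lambda/M_\ell$ elements with a breakpoint in it contribute to $(I-\Pi_\lambda)f_\lambda$. Each element does so for at most $m$ intervals, and for $O(1)$ indices $\lambda\in\Lambda_\ell$. The Cauchy--Schwarz inequality gives
\[
 \sum_{\lambda\in\Lambda_\ell}\|(I-\Pi_\lambda)f_\lambda\|^2_{(0,T)}
 \lesssim\frac{H_\ell^nh^{-n-1}}{M_\ell^2}\,H_\ell^{2-n}h^{n-1}\|f\|_Q^2\le\xi_\ell^{-2}\,h\,\|f\|_Q^2 .
\]
As in \eqref{eq:fine}, the levels $\ell>\ell_*$ together contribute $O(h)\|f\|_Q^2$. So \eqref{eq:key} holds with $r_K^2$ replaced by $h$. Now \eqref{eq:main} and Theorem~\ref{thm:qo} follow from the first estimate of Lemma~\ref{lem:inverse} as before. Finally,
\[
 M\lesssim\sum_{\ell\le\ell_*}H_\ell^{-n}M_\ell\lesssim h^{-3/2}\sum_{\ell\le\ell_*}\xi_\ell\,H_\ell^{1-n}.
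\]
The last sum equals $(\ell_*+1)^{3/2}$ for $n=1$. For $n\ge2$ it is geometric and of order $h^{(1-n)/2}$.
\end{proof}

\subsection{Lower bound}

Let $t_i=ih$ be a uniform partition of $[0,T]$, and take a conforming, shape regular triangulation of $\Omega$ with simplices $S$ of diameter $\simeq h$. Let $\cT$ be a conforming mesh obtained by dividing the prisms $S\times(t_{i-1},t_i)$ into simplices without adding vertices. The standard Kuhn triangulation of a cube is an example. Let $p=1$ and $X_h=V_h\cap X$. The proof below localizes, in space and in time, the sawtooth function used in \cite{SW}.

\begin{theorem}\label{thm:lower}
For every $\gamma>0$ there are $c_\gamma,h_\gamma>0$ with the following property. If $h\le h_\gamma$, and if $Z\subset Y$ is any finite dimensional space such that \eqref{eq:infsup} holds for $Y_h=V_h+Z$, then
\[
 \dim Z\ge c_\gamma\,h^{-1-n/2}.
\]
\end{theorem}

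\begin{proof}
For $v\in V_h$, let $\widetilde v$ be the tensor product piecewise linear function with the same nodal values. On a prism, each of the seminorms $\|\nabla_xv\|$ and $\|\nabla_x\widetilde v\|$ vanishes exactly if the nodal values are constant on the bottom and constant on the top. In that case $v=\widetilde v$. The reference prism has finitely many subdivisions, so scaling gives
\begin{equation}\label{eq:compare}
 h^{-1}\|v-\widetilde v\|_Q+\|\partial_t(v-\widetilde v)\|_Q\lesssim\|v\|_Y\simeq\|\widetilde v\|_Y .
\end{equation}
For $u\in X_h$ and $v\in V_h$ we write
\[
 \langle Bu,v\rangle-\langle\partial_t\widetilde u,\widetilde v\rangle
 =\langle Au,v\rangle+\langle\partial_t(u-\widetilde u),v\rangle+\langle\partial_t\widetilde u,v-\widetilde v\rangle .
\]
With \eqref{eq:compare}, $h\|\partial_t\widetilde u\|_Q\lesssim\|\widetilde u\|_Q$ and Friedrichs' inequality, we obtain
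\begin{equation}\label{eq:reduce}
 |\langle Bu,v\rangle-\langle\partial_t\widetilde u,\widetilde v\rangle|\lesssim\|\widetilde u\|_Y\|v\|_Y .
\end{equation}

Let $\mu$ be a large integer, and let $h$ be sufficiently small depending on $\mu$. The constants below do not depend on $\mu$. Put $r=\sqrt{\mu h}$, and choose $\gtrsim r^{-n}$ disjoint balls of radius $2r$ in $\Omega$. Let $\mathcal G$ be the span of the nodal interpolants of the functions $(1-|x-y|/r)_+$, where $y$ runs through their centers. These interpolants have disjoint supports, so $\|\nabla w\|_\Omega^2\lesssim r^{-2}\|w\|_\Omega^2$ on $\mathcal G$. Since $\|w\|_\Omega^2\le\|\nabla w\|_\Omega\|w\|_{H^{-1}(\Omega)}$,
\begin{equation}\label{eq:lowfreq}
 \|\nabla w\|_\Omega\lesssim(\mu h)^{-1}\|w\|_{H^{-1}(\Omega)}\qquad\forall\,w\in\mathcal G .
\end{equation}
Put $s_i=2\mu ih$. For $1\le i\le T/(2\mu h)$, let $\chi_i$ be the piecewise linear function which equals $h$ at the odd nodes in $(s_{i-1},s_i)$ and vanishes at all other nodes. Consider the space $\mathcal U$ of all $u\in X_h$ with
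\[
 \widetilde u(x,t)=\sum_i\chi_i(t)\,w_i(x),\qquad w_i\in\mathcal G .
\]
Its dimension is $\gtrsim(\mu h)^{-1-n/2}$. For $u\in\mathcal U$ we have
\[
 D^2:=\|\partial_t\widetilde u\|_{Y^*}^2=2\mu h\sum_i\|w_i\|^2_{H^{-1}(\Omega)} .
\]
From $0\le\chi_i\le h$ and \eqref{eq:lowfreq} we get $\|\widetilde u\|_Y\lesssim D/\mu$. By \eqref{eq:compare}, $\|u\|_X\ge D/2$ for large $\mu$. As $\chi_i'$ alternates between $1$ and $-1$, the time integrals telescope:
\begin{align*}
 |\langle\partial_t\widetilde u,\widetilde v\rangle|
 &=\frac h2\,\Big|\sum_i\big(w_i,\widetilde v(s_{i-1})-\widetilde v(s_i)\big)_{L^2(\Omega)}\Big|\\
 &\lesssim\Big(h\sum_i\|w_i\|_{H^{-1}(\Omega)}^2\Big)^{1/2}\Big(h\sum_j\|\nabla_x\widetilde v(t_j)\|_\Omega^2\Big)^{1/2}
 \lesssim\mu^{-1/2}D\,\|v\|_Y .
\end{align*}
Together with \eqref{eq:reduce}, this shows that
\[
 |\langle Bu,v\rangle|\le c\,\mu^{-1/2}\,\|u\|_X\|v\|_Y\qquad\forall\,u\in\mathcal U,\ v\in V_h .
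\]

Fix $\mu$ so large that also $c\,\mu^{-1/2}<\gamma$. Let $Z'$ be the $Y$ orthogonal complement of $V_h$ in $V_h+Z$, so that $\dim Z'\le\dim Z$. If $\dim Z<\dim\mathcal U$, there is $0\ne u\in\mathcal U$ for which $Bu$ vanishes on $Z'$. For this $u$, the supremum in \eqref{eq:infsup} is attained in $V_h$, and is therefore less than $\gamma\|u\|_X$. This contradiction proves $\dim Z\ge\dim\mathcal U$.
\end{proof}

The lower bound does not depend on how the test functions are used. Suppose that some method, linear or not, computes $u_h\in X_h$ from the restriction of $z$ to $Y_h$ and satisfies \eqref{eq:qo} for all $z\in Y^*$. Given $v_h\in X_h$, let $z$ be a norm preserving extension of $(Bv_h)|_{Y_h}$. The method returns $v_h$ for the data $Bv_h$, and hence also for $z$. Thus $\|v_h\|_X\le(1+c)\|B^{-1}z\|_X$, which implies \eqref{eq:infsup}.

\section{Conclusions and outlook}\label{sec:concl}

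Time slabs are not needed for uniform stability in the natural parabolic norm. On every shape regular space-time mesh, at most $O(N)$ explicit test functions, determined by the mesh alone, make the Galerkin method quasi-optimal for all data. They do the same for the optimal control problem with energy regularization, without any relation between $\varrho$ and the mesh. For $n\ge2$ their number is asymptotically negligible, and on quasi-uniform meshes we have determined its optimal order. On conforming simplicial meshes the error can also be estimated from above and below in almost linear complexity.

Several questions remain open. Lemma~\ref{lem:cost} bounds the cost of one matrix-vector product, but we have not constructed a uniform preconditioner on unstructured meshes. By \eqref{eq:main}, this is now a question about an explicit quadratic form. We have not proved convergence of an adaptive loop driven by Theorem~\ref{thm:apost}, and the size of the constants has not been examined numerically. Finally, a logarithmic factor remains in \eqref{eq:count} for $n\le2$ on meshes that are much finer in time than in space, and another one separates Theorems~\ref{thm:upper} and \ref{thm:lower} for $n=1$.

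\begin{thebibliography}{99}

\bibitem{An} R.~Andreev. Stability of sparse space-time finite element discretizations of linear parabolic evolution equations. \emph{IMA J. Numer. Anal.}, 33:242--260, 2013.

\bibitem{BCT} S.~Bertoluzza, C.~Canuto, and A.~Tabacco. Stable discretizations of convection-diffusion problems via computable negative-order inner products. \emph{SIAM J. Numer. Anal.}, 38:1034--1055, 2000.

\bibitem{BLP} J.~H. Bramble, R.~D. Lazarov, and J.~E. Pasciak. A least-squares approach based on a discrete minus one inner product for first order systems. \emph{Math. Comp.}, 66:935--955, 1997.

\bibitem{BPX} J.~H. Bramble, J.~E. Pasciak, and J.~Xu. Parallel multilevel preconditioners. \emph{Math. Comp.}, 55:1--22, 1990.

\bibitem{DSS} L.~Diening, R.~Stevenson, and J.~Storn. A quasi-optimal space-time FEM with local mesh refinements for parabolic problems. arXiv:2502.13655, 2025.

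\bibitem{ESV} A.~Ern, I.~Smears, and M.~Vohral\'{\i}k. Guaranteed, locally space-time efficient, and polynomial-degree robust a posteriori error estimates for high-order discretizations of parabolic problems. \emph{SIAM J. Numer. Anal.}, 55:2811--2834, 2017.

\bibitem{FK} T.~F\"uhrer and M.~Karkulik. Space-time least-squares finite elements for parabolic equations. \emph{Comput. Math. Appl.}, 92:27--36, 2021.

\bibitem{GSS} G.~Gantner, R.~Smeets, and R.~Stevenson. A double-adaptivity solver for parabolic PDEs. arXiv:2609.01748, 2026.

\bibitem{HS} H.~Harbrecht and R.~Schneider. A note on multilevel based error estimation. \emph{Comput. Methods Appl. Math.}, 16:447--458, 2016.

\bibitem{HSS} H.~Harbrecht, R.~Schneider, and C.~Schwab. Multilevel frames for sparse tensor product spaces. \emph{Numer. Math.}, 110:199--220, 2008.

\bibitem{KLS} C.~K\"othe, R.~L\"oscher, and O.~Steinbach. Adaptive least-squares space-time finite element methods. arXiv:2309.14300, 2023.

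\bibitem{LLSY} U.~Langer, R.~L\"oscher, O.~Steinbach, and H.~Yang. State-based nested iteration solution of optimal control problems with PDE constraints. arXiv:2505.19062, 2025.

\bibitem{LSTY} U.~Langer, O.~Steinbach, F.~Tr\"oltzsch, and H.~Yang. Space-time finite element discretization of parabolic optimal control problems with energy regularization. \emph{SIAM J. Numer. Anal.}, 59:675--695, 2021.

\bibitem{LSY} U.~Langer, O.~Steinbach, and H.~Yang. Robust space-time finite element error estimates for parabolic distributed optimal control problems with energy regularization. arXiv:2206.06455, 2022.

\bibitem{LR} R.~L\"oscher and M.~Reichelt. Coercivity by design: A unified approach to parabolic variational formulations. arXiv:2611.36412, 2026.

\bibitem{Os} P.~Oswald. \emph{Multilevel Finite Element Approximation: Theory and Applications}. Teubner, Stuttgart, 1994.

\bibitem{SS09} C.~Schwab and R.~Stevenson. Space-time adaptive wavelet methods for parabolic evolution problems. \emph{Math. Comp.}, 78:1293--1318, 2009.

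\bibitem{St15} O.~Steinbach. Space-time finite element methods for parabolic problems. \emph{Comput. Methods Appl. Math.}, 15:551--566, 2015.

\bibitem{SZ} O.~Steinbach and M.~Zank. Coercive space-time finite element methods for initial boundary value problems. \emph{Electron. Trans. Numer. Anal.}, 52:154--194, 2020.

\bibitem{SVW} R.~Stevenson, R.~van Veneti\"e, and J.~Westerdiep. A wavelet-in-time, finite element-in-space adaptive method for parabolic evolution equations. \emph{Adv. Comput. Math.}, 48:17, 2022.

\bibitem{SW} R.~Stevenson and J.~Westerdiep. Stability of Galerkin discretizations of a mixed space-time variational formulation of parabolic evolution equations. \emph{IMA J. Numer. Anal.}, 41:28--47, 2021.

\bibitem{Ve} R.~Verf\"urth. Robust a posteriori error estimators for a singularly perturbed reaction-diffusion equation. \emph{Numer. Math.}, 78:479--493, 1998.

\end{thebibliography}

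\end{document}
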